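\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\dbar}{\overline\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title[Monotonicity of minimal $L^2$ integrals]{A first-variation proof of the Nguyen--Wang monotonicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the monotonicity theorem of Nguyen and Wang for minimal $L^2$ integrals, in its full generality: $(n,q)$-forms, singular weights, and quasi-complete K\"ahler manifolds. After multiplication by an explicit function, the minimizer becomes the minimal solution of a $\dbar$-equation for another weight. H\"ormander's estimate for this solution says exactly that the first variation has the required sign. No Hilbert bundles, convexity theorem or asymptotic estimates are needed. As an application we derive the extension theorem with which Nguyen and Wang answered a question of Ohsawa.
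\end{abstract}

\maketitle

\section{Introduction}

The sharp Ohsawa--Takegoshi theorem is due to B\l ocki \cite{Bl} and Guan--Zhou \cite{GZ}. Berndtsson and Lempert \cite{BL} traced it to a monotonicity property of minimal extensions, which they deduced from the positivity of direct images \cite{B09}. In the third paper of the thesis \cite{N} (see also \cite{NW1}), Nguyen and Wang established this monotonicity on a large class of K\"ahler manifolds, and obtained from it sharp forms of both $L^2$ extension and strong openness. Our purpose is to prove their theorem directly.

We first recall the setting. An $n$-dimensional K\"ahler manifold $(X,\omega)$ is \emph{quasi-complete} if there are open sets $X_j$ increasing to $X$, K\"ahler forms $\omega_j\geq\omega$ on $X_j$, and functions $\rho_j\in C_0^\infty(X_j,[0,1])$ such that
\begin{itemize}
\item on each compact set, $\omega_j\to\omega$ uniformly and $\rho_j=1$ for large $j$;
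\item $\sup|\dbar\rho_j|_{\omega_j}\to0$.
\end{itemize}
This holds whenever $X$ carries a complete K\"ahler form $\hat\omega$, since the forms $\omega_j=\omega+\hat\omega/j$ are then complete.

Let $(X,\omega)$ be quasi-complete, and let $(L,e^{-\phi})$ be a holomorphic line bundle on $X$ whose weight $\phi$ is plurisubharmonic (psh), possibly singular. Let $\lambda>0$, and let $G\leq0$ be a function such that $\phi+\lambda G$ is psh. Fix $0\leq q\leq n$, and let $H_0$ be the Hilbert space of $L$-valued $(n,q)$-forms $u$ with
\[
\dbar u=0,\qquad \int_X|u|^2_\omega e^{-\phi}<\infty.
\]
Here $\dbar$ is taken in the sense of currents, and volume forms are omitted. For $0\leq\alpha<\lambda$, let $S_\alpha$ be the subspace of those $u\in H_0$ for which $|u|_\omega^2e^{-\phi-\alpha G}$ is locally integrable. Finally, let $\chi$ be a convex function on $\R$ with $\chi=0$ on $(-\infty,0]$ and $0\leq\chi'\leq\lambda$, and put
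\[
\|u\|_t^2:=\int_X|u|^2_\omega e^{-\phi-\chi(G-t)},\qquad t\in\R.
\]
Since $G\leq 0$, these norms are all equivalent to the norm of $H_0$.

\begin{theorem}[Main theorem]\label{main}
For every $u\in H_0$, the function
\[
M(t):=e^{-\alpha t}\inf\{\|v\|_t^2:\ v-u\in S_\alpha\}
\]
is decreasing (that is, non-increasing) on $\R$.
\end{theorem}

The case $\chi(s)=\lambda\max\{s,0\}$ is the main theorem of \cite[Paper 3]{N}, and the case of smooth $\chi$ is Theorem 2.1 there. Our only analytic input is the following form of H\"ormander's estimate, which we prove in full below.

\begin{theorem}\label{hor}
Let $\kappa$ be a smooth convex function on $\R$ with $0\leq\kappa'\leq\lambda$. Put
\[
c:=\kappa'-\alpha,\qquad \Phi:=\phi+\kappa(G),
\]
and assume that $c^2e^{-\kappa}$ and $c'e^{-\kappa}$ are bounded. Let $v\in H_0$. If $c(G)v$ is orthogonal in $L^2(e^{-\Phi})$ to all $\dbar$-closed forms in that space, then
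\begin{equation}\label{eq:hor}
\int_X c(G)^2|v|^2_\omega e^{-\Phi}\leq\int_X c'(G)|v|^2_\omega e^{-\Phi}.
\end{equation}
\end{theorem}

For smooth weights on a complete K\"ahler manifold, this is just the classical estimate for the minimal solution of $\dbar(\cdot)=c'(G)\dbar G\wedge v$, because $i\partial\dbar\Phi\geq c'(G)\,i\partial G\wedge\dbar G$.

The new point is the choice of $\kappa$. The minimizer $v$ at time $t$ is orthogonal to $S_\alpha$ for the weight $e^{-\phi-\chi(G-t)}$. It will therefore satisfy the hypothesis of Theorem \ref{hor} if we arrange that
\[
(\kappa'-\alpha)e^{-\kappa}=e^{-\chi(\cdot\,-t)}.
\]
This is a linear equation for $e^{-\kappa}$. For its decaying solution, $\kappa$ is convex, and \eqref{eq:hor} turns into the statement that $e^{-\alpha\tau}\|v\|^2_\tau$ has non-positive derivative at $\tau=t$.

Let us compare with earlier work. The proof in \cite{N,NW1} builds on \cite{BL} and on the compact case in \cite{B20}. It shows that the Bergman projection depends smoothly on $t$, computes the curvature of a Hilbert subbundle, and estimates this curvature by a singular H\"ormander theorem to get log-convexity of the dual norms. A second singular H\"ormander theorem, called the jet selection theorem in \cite{NW1}, controls these norms as $t\to-\infty$ and turns convexity into monotonicity. Of these steps we keep only one H\"ormander estimate. Its proof is also lighter, since no analytic sets are removed and no new K\"ahler metrics are constructed. Other simplified routes to sharp extension or openness in more special settings are \cite{Ho}, which uses the positivity of direct images, and \cite{T}, which uses a twisted estimate.

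Several of our ingredients are borrowed. Multiplying a minimal element by a function to make it minimal for another weight is a device of Berndtsson and Charpentier \cite{BC}, brought to the extension problem by Chen \cite{C} and B\l ocki \cite{Bl}. Weights found by solving differential equations appear in \cite{Bl,GZ}, and a differential inequality for minimal integrals underlies Guan's concavity theorem \cite{G}. Theorem \ref{hor} is a variant of \cite[Paper 2, Theorem 1.7]{N}, from which we take the idea of smoothing $\phi$ and $\phi+\lambda G$ separately. No result of \cite{N,NW1} is used.

Section 2 contains the proofs of both theorems. The fourth paper of \cite{N} has a main theorem of its own, and we deduce it from Theorem \ref{main} in Section 3.

\section{Proofs of Theorems \ref{main} and \ref{hor}}

The two subsections can be read in either order.

\subsection{H\"ormander's estimate for singular weights: Proof of Theorem \ref{hor}}

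We use three standard facts. For the first two see \cite[Chapters VII and VIII]{Dbook}.

\smallskip
(A) For an $(n,q)$-form $u$, the density $|u|^2_\omega\,\omega^n$ decreases when $\omega$ increases.

\smallskip
(B) Let $\omega'$ be a K\"ahler form and $\varphi$ a smooth weight on $L$. Let $\zeta$ be a compactly supported $L$-valued $(n,q+1)$-form with $\zeta,\dbar\zeta,\dbar^*\zeta\in L^2$. The Bochner--Kodaira--Nakano inequality says that
\[
\langle[i\partial\dbar\varphi,\Lambda]\zeta,\zeta\rangle\leq\|\dbar\zeta\|^2+\|\dbar^*\zeta\|^2 .
\]
Suppose that $i\partial\dbar\varphi\geq b\,i\partial g\wedge\dbar g-\varepsilon\omega'$, with $g$ smooth and real and $b,\varepsilon\geq0$ continuous. Then the left side is at least $\|\sqrt b\,(\dbar g\wedge)^*\zeta\|^2-n\|\sqrt\varepsilon\,\zeta\|^2$. Hence, for every $(n,q)$-form $v$,
\begin{equation}\label{eq:bkn}
|\langle b\,\dbar g\wedge v,\zeta\rangle|\leq\|\sqrt b\,v\|\,\big(\|\dbar\zeta\|+\|\dbar^*\zeta\|+\|\sqrt{n\varepsilon}\,\zeta\|\big).
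\end{equation}

\smallskip
(C) (Demailly's smoothing \cite[Th\'eor\`eme 9.1]{D82}.) Let $\varphi$ be a psh weight on $L$ and let $U\Subset X$ be open. Near $\overline U$ there are smooth weights $\varphi_\nu\downarrow\varphi$ with $i\partial\dbar\varphi_\nu\geq-\varepsilon_\nu\omega$, where the functions $\varepsilon_\nu\geq0$ are continuous, uniformly bounded, and tend to $0$ almost everywhere.

\begin{proof}[Proof of Theorem \ref{hor}]
Put $f:=c(G)v$ and let $C$ be the right side of \eqref{eq:hor}. By the boundedness assumptions, $f\in L^2(e^{-\Phi})$ and $C<\infty$. By the orthogonality assumption, it suffices to find $w$ with
\begin{equation}\label{eq:goal}
\dbar(f-w)=0,\qquad\int_X|w|^2_\omega e^{-\Phi}\leq C.
\end{equation}
Fix $j$ and an open set $U$ with $\operatorname{supp}\rho_j\subset U\Subset X_j$. Write
\[
\rho:=\rho_j,\qquad \eta:=1/j+\sup|\dbar\rho_j|_{\omega_j}.
\]

\emph{Step 1: smoothing.} By (C), choose $\phi_\nu\downarrow\phi$ and $\psi_\nu\downarrow\phi+\lambda G$, with a common $\varepsilon_\nu$. Put
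\[
G_\nu:=(\psi_\nu-\phi_\nu)/\lambda,\qquad\Phi_\nu:=\phi_\nu+\kappa(G_\nu),\qquad f_\nu:=c(G_\nu)v.
\]
The partial derivatives of $(x,y)\mapsto x+\kappa((y-x)/\lambda)$ are non-negative and have sum $1$. Hence $\Phi_\nu\downarrow\Phi$ almost everywhere, and
\[
i\partial\dbar\Phi_\nu\geq c'(G_\nu)\,i\partial G_\nu\wedge\dbar G_\nu-\varepsilon_\nu\omega_j .
\]
In this proof, $\|\cdot\|_\nu$ and $\|\cdot\|$ denote the $L^2$ norms on $(U,\omega_j)$ with weights $e^{-\Phi_\nu}$ and $e^{-\Phi}$. The norms $\|\cdot\|_\nu$ are mutually equivalent and increase to $\|\cdot\|$. Dominated convergence and (A) give
\begin{equation}\label{eq:dom}
\|f-f_\nu\|_\nu\to0,\qquad C_\nu:=\big\|\sqrt{c'(G_\nu)}\,v\big\|_\nu^2\to\big\|\sqrt{c'(G)}\,v\big\|^2\leq C,
\end{equation}
since all the integrands are bounded by a fixed multiple of $|v|^2_{\omega_j}e^{-\phi}$.

\smallskip
\emph{Step 2: an approximate solution.} Among the forms $h$ on $U$ with $h,\dbar h\in L^2$, let $h_\nu$ minimize
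\[
E_\nu(h):=\|f-h\|_\nu^2+\eta^{-1}\|\dbar h\|_\nu^2 .
\]
It exists because the graph of $\dbar$ is closed. Put
\[
w_\nu:=f-h_\nu,\qquad\xi_\nu:=\eta^{-1}\dbar h_\nu,\qquad m_\nu^2:=E_\nu(h_\nu)=\|w_\nu\|_\nu^2+\eta\|\xi_\nu\|_\nu^2 .
\]
Minimality means that $\langle h,w_\nu\rangle_\nu=\langle\dbar h,\xi_\nu\rangle_\nu$ for all such $h$. In particular $\dbar^*\xi_\nu=w_\nu$, and clearly $\dbar\xi_\nu=0$. Taking $h=h_\nu$ and then $h=\rho f_\nu$, we get
\[
m_\nu^2=\langle f,w_\nu\rangle_\nu=\langle f-\rho f_\nu,w_\nu\rangle_\nu+\langle\dbar\rho\wedge f_\nu,\xi_\nu\rangle_\nu+\langle c'(G_\nu)\dbar G_\nu\wedge v,\rho\xi_\nu\rangle_\nu .
\]
As $|\dbar\rho|_{\omega_j}\leq\eta$ and $\eta\|\xi_\nu\|_\nu\leq\sqrt\eta\,m_\nu$, we have
\[
\|\dbar(\rho\xi_\nu)\|_\nu\leq\sqrt\eta\,m_\nu,\qquad\|\dbar^*(\rho\xi_\nu)\|_\nu\leq(1+\sqrt\eta)\,m_\nu .
\]
So \eqref{eq:bkn} with $\zeta=\rho\xi_\nu$ yields
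\begin{equation}\label{eq:m}
m_\nu^2\leq m_\nu\Big(\|f-\rho f_\nu\|_\nu+\sqrt\eta\,\|f_\nu\|_\nu+(1+2\sqrt\eta)\sqrt{C_\nu}\Big)+\sqrt{nC_\nu}\,\|\sqrt{\varepsilon_\nu}\,\xi_\nu\|_\nu .
\end{equation}

\smallskip
\emph{Step 3: the limits.} Since $E_\nu$ increases with $\nu$, the numbers $m_\nu$ increase to some $m\leq\|f\|$. For $\mu\geq\nu$, Pythagoras' theorem gives
\[
\|w_\mu-w_\nu\|_\nu^2+\eta\|\xi_\mu-\xi_\nu\|_\nu^2=E_\nu(h_\mu)-m_\nu^2\leq m^2-m_\nu^2 .
\]
Thus $(w_\mu,\xi_\mu)$ converges in $L^2(U)$ to a pair $(w^j,\xi^j)$, and $\|\xi^j-\xi_\nu\|_\nu\to0$. Moreover,
\begin{equation}\label{eq:lim}
\dbar(f-w^j)=\eta\,\xi^j,\qquad\|w^j\|^2+\eta\|\xi^j\|^2\leq m^2 .
\end{equation}
Indeed, the inequality holds for each norm $\|\cdot\|_\nu$, and so for $\|\cdot\|$ by monotone convergence. Dominated convergence now shows that
\[
\|\sqrt{\varepsilon_\nu}\,\xi_\nu\|_\nu\leq\|\sqrt{\varepsilon_\nu}\,\xi^j\|+\big(\sup\nolimits_U\sqrt{\varepsilon_\nu}\big)\|\xi^j-\xi_\nu\|_\nu\to0 .
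\]
Hence \eqref{eq:dom} and \eqref{eq:m} give
\[
m\leq\|(1-\rho)f\|+\sqrt\eta\,\|f\|+(1+2\sqrt\eta)\sqrt C .
\]

Let $j\to\infty$. Then $\eta\to0$, and by (A) the right side tends to $\sqrt C$. Every compact set eventually lies in $U$, and $\omega_j\to\omega$ uniformly on it. By \eqref{eq:lim}, a subsequence of $w^j$ therefore converges weakly in $L^2(e^{-\Phi})$ on every compact set, while $\dbar(f-w^j)\to0$ there. As $e^{-\Phi}$ is locally bounded below, both limits also hold as currents. The weak limit $w$ satisfies \eqref{eq:goal}.
\end{proof}

\subsection{The first variation: Proof of Theorem \ref{main}}

\begin{proof}
Changing $\chi$ by at most $\delta$ changes $M$ by a factor between $e^{-\delta}$ and $e^{\delta}$. Convolving $\chi$ with a kernel supported in a short interval $[0,\epsilon]$, we may thus assume that $\chi$ is smooth. The same observation shows that $M$ is continuous.

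Fix $t$ and write $\chi_t:=\chi(\cdot-t)$. Let $v$ be the element of least $\|\cdot\|_t$-norm in $u+\overline{S_\alpha}$, the closure being taken in $H_0$. Then $v$ is orthogonal to $S_\alpha$ for this norm. Also $M(\tau)\leq e^{-\alpha\tau}\|v\|_\tau^2$ for all $\tau$, with equality at $\tau=t$. Therefore
\begin{equation}\label{eq:dini}
\limsup_{\tau\downarrow t}\frac{M(\tau)-M(t)}{\tau-t}\leq e^{-\alpha t}I,\qquad I:=\int_X\big(\chi_t'(G)-\alpha\big)|v|^2_\omega e^{-\phi-\chi_t(G)} .
\end{equation}
A continuous function whose upper right derivative is nowhere positive is decreasing, so it suffices to show that $I\leq0$.

This is obvious if $\chi'\leq\alpha$ everywhere. Otherwise we can define $\kappa$ by the convergent integral
\begin{equation}\label{eq:kappa}
e^{\alpha s-\kappa(s)}=\int_s^\infty e^{\alpha x-\chi_t(x)}\,dx .
\end{equation}
With $c=\kappa'-\alpha$, two differentiations give
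\begin{equation}\label{eq:id}
c\,e^{-\kappa}=e^{-\chi_t},\qquad(c^2-c')\,e^{-\kappa}=(\chi_t'-\alpha)\,e^{-\chi_t}.
\end{equation}
By Lemma \ref{calc} below, $\kappa$ is admissible in Theorem \ref{hor}. Put $\Phi=\phi+\kappa(G)$.

The right side of \eqref{eq:kappa} decreases in $s$ and $G\leq0$, so
\[
e^{-\kappa(G)}\geq e^{-\kappa(0)}e^{-\alpha G}\geq e^{-\kappa(0)} .
\]
Hence every $\dbar$-closed $h\in L^2(e^{-\Phi})$ lies in $S_\alpha$, and the first identity in \eqref{eq:id} gives
\[
\int_X(c(G)v,h)_\omega\,e^{-\Phi}=\int_X(v,h)_\omega\,e^{-\phi-\chi_t(G)}=0 .
\]
So Theorem \ref{hor} applies. By the second identity in \eqref{eq:id}, its conclusion reads
\[
I=\int_X\big(c(G)^2-c'(G)\big)|v|^2_\omega e^{-\Phi}\leq0 .\qedhere
\]
\end{proof}

It remains to check the properties of $\kappa$.

\begin{lemma}\label{calc}
The function $\kappa$ in \eqref{eq:kappa} is convex and satisfies $\alpha<\kappa'\leq\lambda$. The functions $c^2e^{-\kappa}$ and $c'e^{-\kappa}$ are bounded.
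\end{lemma}

\begin{proof}
By \eqref{eq:kappa} and \eqref{eq:id},
\[
\frac1{c(s)}=\int_0^\infty e^{\alpha x-(\chi_t(s+x)-\chi_t(s))}\,dx .
\]
The difference $\chi_t(s+x)-\chi_t(s)$ increases with $s$ and is at most $\lambda x$. So $c$ is increasing and $0<c\leq\lambda-\alpha$. The boundedness follows from \eqref{eq:id}, since $\chi_t\geq0$.
\end{proof}

\section{An application to $L^2$-holomorphic extension}

We now derive the main theorem of \cite[Paper 4]{N}, which also appeared in \cite{NW2}. Let $1\leq k\leq n$ and write $z=(z',z'')\in\C^{n-k}\times\C^k$. For a vector $\zeta$, let $\ln|\zeta|$ be the vector with entries $\ln|\zeta_i|$. Given a domain $\Omega\subset\C^n$, let $\Omega''_\R\subset\R^k$ be the convex hull of the finite vectors $\ln|z''|$ with $z\in\Omega$, and put
\[
\Omega':=\Omega\cap\{z''=0\},\qquad\Omega'':=\{z''\in\C^k:\ln|z''|\in\Omega''_\R\}.
\]

\begin{theorem}\label{ext}
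Let $\Omega$ be pseudoconvex, let $\phi$ be psh on $\Omega$, and let $\sigma:\R^k\to\R$ be convex and increasing in each variable. Then every $f\in\mathcal O(\Omega')$ has an extension $\tilde f\in\mathcal O(\Omega)$ with
\[
\int_\Omega|\tilde f|^2e^{-\phi-\sigma(\ln|z''|)}\leq\int_{\Omega''}e^{-\sigma(\ln|z''|)}\int_{\Omega'}|f|^2e^{-\phi}.
\]
\end{theorem}

\begin{proof}
We absorb $\sigma$ into the domain by the familiar Hartogs construction, and then rescale as in \cite{NW2}. By Cartan's Theorem B, $f$ has an extension $F\in\mathcal O(\Omega)$. We may assume that $\Omega'\neq\emptyset$, that $f\not\equiv0$, and that the right side is finite.

Put $N:=k+1$ and $\mathbf 1:=(1,\dots,1)\in\R^N$. The set
\[
\Gamma:=\{(x,y)\in\Omega''_\R\times\R:\ \sigma(x)+2y<0\}\neq\R^N
\]
is open and convex, and contains a translate of the negative orthant. It is therefore stable under decreasing the coordinates. So $\gamma(p):=\inf\{s:p-s\mathbf 1\in\Gamma\}$ is finite, convex and increasing, with $\Gamma=\{\gamma<0\}$ and $\gamma(p+s\mathbf 1)=\gamma(p)+s$.

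For $\zeta=(z'',w)\in\C^N$ put $G(\zeta):=2N\gamma(\ln|\zeta|)$, defined on the coordinate hyperplanes as a decreasing limit. Then $G$ is psh, increases with each $|\zeta_i|$, and satisfies
\begin{equation}\label{eq:hom}
G(e^{s/2N}\zeta)=G(\zeta)+s .
\end{equation}
Thus $\{G<s\}$ has volume $e^sV$, where $V:=\pi\int_{\Omega''}e^{-\sigma(\ln|z''|)}$. For $\lambda>1$ this gives
\[
\int_{\C^N}e^{-\lambda\max\{G,0\}}=\frac{\lambda}{\lambda-1}\,V .
\]

The open set $X:=\{(z,w)\in\Omega\times\C:G(z'',w)<0\}$ is pseudoconvex and contains $\Omega\times\{0\}$. Its fiber over almost every $z\in\Omega$ is the disc $|w|^2<e^{-\sigma(\ln|z''|)}$. Let $Y\Subset X$ be a pseudoconvex open set, and let $\varphi\geq\phi$ be smooth and psh near $\overline Y$. Since $Y$ carries a complete K\"ahler metric, Theorem \ref{main} applies on $Y$ with weight $\varphi$ and
\[
q=0,\qquad\alpha=1,\qquad u=F,\qquad\chi(s)=\lambda\max\{s,0\}.
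\]
By \eqref{eq:hom}, $e^{-G}$ is not integrable near $\zeta=0$, so the elements of $\overline{S_1}$ vanish on $\{\zeta=0\}$. Hence the minimizer $F_Y$ at $t=0$ equals $f$ there. For $t<0$ it satisfies
\[
\int_Y|F_Y|^2e^{-\varphi}\leq e^{-t}\|F\|_t^2=\int_{\C^{n+1}}\big(1_Y|F|^2e^{-\varphi}\big)(z',e^{t/2N}\zeta)\;e^{-\lambda\max\{G(\zeta),0\}} .
\]
The first factor in the last integral is bounded and vanishes for large $|z'|$. Letting $t\to-\infty$, the reverse Fatou lemma gives
\[
\int_Y|F_Y|^2e^{-\varphi}\leq\frac{\lambda}{\lambda-1}\,V\int_{\Omega'}|f|^2e^{-\phi}.
\]

Now let $Y\uparrow X$, $\varphi\downarrow\phi$ and $\lambda\to\infty$. Montel's theorem and Fatou's lemma give an extension $F_X\in\mathcal O(X)$ of $f$ with $\int_X|F_X|^2e^{-\phi}\leq V\int_{\Omega'}|f|^2e^{-\phi}$. Put $\tilde f:=F_X(\cdot,0)$. The sub-mean value inequality on the fibers shows that
\[
\pi\int_\Omega|\tilde f|^2e^{-\phi-\sigma(\ln|z''|)}\leq\int_X|F_X|^2e^{-\phi},
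\]
and the theorem follows.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses only one property of $S_\alpha$: it contains every $h\in H_0$ with $\int_X|h|^2_\omega e^{-\phi-\alpha G}<\infty$. The theorem therefore holds with $S_\alpha$ replaced by any subspace of $H_0$ with this property.
\end{remark}

\end{document}
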